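\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Bal}{\mathcal{B}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator*{\osc}{ess\,osc}
\DeclareMathOperator{\sgn}{sgn}

\title[Nowhere continuous solutions]{Nowhere continuous bounded solutions of a subquadratic nonlocal parabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
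When $sp<1$, the equation
$$\partial_t u+(-\Delta_p)^s u=0$$
makes sense in distributions for every bounded function. We show that for $p$ close to $1$ bounded solutions are neither regular nor unique. In every dimension and for every bounded, square integrable initial datum, the energy solution is a strong limit of bounded, nowhere continuous solutions with the same data. The stationary equation has the same property, so Weyl's lemma fails for it. On the other hand, we prove Weyl's lemma for the stationary equation of any fixed order $sp<1$ when $p<2$ is close to $2$. Its validity therefore changes inside the subquadratic range.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

We study the equation
\begin{equation}\label{par}
\partial_t u+(-\Delta_p)^s u=0
\end{equation}
and its stationary version $(-\Delta_p)^su=f$, for $1<p<2$ and $0<s<1/p$. The operator is
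$$
(-\Delta_p)^s u(x)=2\,\mathrm{P.V.}\int_{\R^N}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{N+sp}}\,dy .
$$

Garain, Lindgren and Tavakoli \cite{GLT} proved that locally bounded weak solutions of \eqref{par} with bounded tails are H\"older continuous, with explicit exponents. A weak solution has finite energy by definition, that is, it lies in $L^p_tW^{s,p}_{\loc}$. If $sp<1$, this is not needed to state the equation, since the weak formulation with smooth test functions converges absolutely for every bounded $u$. One may then ask whether the regularity comes from the equation or from the energy hypothesis.

For $p=2$ the hypothesis is superfluous, by the linear theory. For the fractional porous medium equation, bounded distributional solutions are unique \cite{dTEJ,GMP}. We show that for the fractional $p$-Laplacian the answer depends on $p$, and that for $p$ close to $1$ both continuity and uniqueness fail.

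\subsection{Main results}
The notions of solution are defined in Section \ref{sec:prel}.

\begin{theorem}\label{thm:par}
There is an absolute constant $p_0\in(1,2)$ with the following property. Let $N\ge1$, $1<p<p_0$, $0<s<1/p$ and $0<t_0<T$. Let $\Omega\subseteq\R^N$ be a nonempty open set, possibly $\R^N$. Take $u_0\in L^2(\Omega)\cap L^\infty(\Omega)$, and let $v$ be the energy solution of \eqref{par} in $\Omega\times(0,T)$ with initial datum $u_0$ and zero exterior datum.

Then for every $M>\|u_0\|_{\infty}$ and $\e>0$ there is a distributional solution $u\in C([0,T];L^2(\R^N))$ of \eqref{par} in $\Omega\times(0,T)$ such that
$$
u(\cdot,0)=u_0,\qquad u=0\ \text{ outside }\Omega,\qquad |u|\le 40M,\qquad \sup_{0\le t\le T}\|u(\cdot,t)-v(\cdot,t)\|_{2}\le\e,
$$
and
$$
\osc_{B}\,u(\cdot,t)\ge M\qquad\text{for every ball }B\subset\Omega\text{ and every }t\in[t_0,T].
$$
\end{theorem}

In particular, every such datum, including $u_0=0$, has infinitely many bounded solutions.

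\begin{theorem}\label{thm:ell}
Let $N,p,s$ be as in Theorem \ref{thm:par}, let $\Omega$ be a nonempty bounded open set and let $f\in L^\infty(\Omega)$. Let $v\in W^{s,p}_0(\Omega)$ be the weak solution of $(-\Delta_p)^sv=f$ in $\Omega$. Then for every $M>\|v\|_\infty$ and $\e>0$ there is a distributional solution $u$ of $(-\Delta_p)^su=f$ in $\Omega$ such that
$$
u=0\ \text{ outside }\Omega,\qquad |u|\le40M,\qquad \|u-v\|_2\le\e,\qquad \osc_B u\ge M\ \text{ for every ball }B\subset\Omega .
$$
\end{theorem}

A restriction on $p$ cannot be avoided in Theorem \ref{thm:ell}.

\begin{theorem}\label{thm:weyl}
For every $N\ge1$ and $\alpha\in(0,1)$ there is $p_1=p_1(N,\alpha)\in(1,2)$ with the following property. Let $p_1<p<2$ and $sp=\alpha$. Let $u\in L^2_{\loc}(\Omega)\cap L^{p-1}_{sp}(\R^N)$ be a distributional solution of $(-\Delta_p)^su=f$ in $\Omega$, with $f\in L^\infty_{\loc}(\Omega)$. Then $u$ is locally H\"older continuous in $\Omega$ with exponent $\alpha/(2p-2)>s$. In particular, $u\in W^{s,p}_{\loc}(\Omega)$ and $u$ is a local weak solution.
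\end{theorem}

\subsection{Comments on the results}
The solutions in Theorem \ref{thm:par} are globally bounded and continuous in time with values in $L^2$. They thus meet every requirement of \cite{GLT} other than finite energy. By the result of that paper, their energy is infinite in every cylinder inside $\Omega\times(t_0,T)$. For zero data, the solutions in Theorems \ref{thm:par} and \ref{thm:ell} also violate the maximum principle.

The mechanism is as follows. Call two probability measures on $\R$ \emph{balanced} if independent samples $X,Y$ from them satisfy
$$
\E\,|X-Y|^{p-2}(X-Y)=0 .
$$
Fine oscillations between balanced distributions of values have only a small effect on the equation. For $p=2$, being balanced means having the same mean, which is a transitive relation. For $p=1$ it means that $\Prob(X>Y)=\Prob(Y>X)$. This relation is not transitive, as in the dice paradox of Steinhaus and Trybu\l a \cite{ST}. For $p$ near $1$ we use the lack of transitivity to build a nontrivial measure that can be split, through balanced pairs only, into Dirac masses.

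The value of $p_0-1$ given by the proof is extremely small. We do not determine what happens between $p_0$ and $p_1$, and we prove Theorem \ref{thm:weyl} only for the stationary equation.

\subsection{Known results}
H\"older continuity of weak solutions is proved in \cite{DKP} in the stationary case and in \cite{Liao} in the parabolic case. Explicit exponents are found in \cite{BrLiSc,BLS} for $p\ge2$ and in \cite{GL,GLT} for $p<2$. Lipschitz estimates for \eqref{par} appear in \cite{JSU,Pr}.

H\"older continuity of the gradient is obtained in \cite{GJS1,GJS2} for superquadratic exponents $p<2/(1-s)$. For the stationary equation it is proved in \cite{Zh} in part of the singular range and in \cite{LOS} for all $s$ and $p$. All these works treat finite energy solutions or viscosity solutions.

For the local $p$-Laplacian, Iwaniec and Sbordone \cite{IS} and Lewis \cite{Le} showed that distributional solutions slightly below the energy space have finite energy. Schikorra \cite{Sc} proved a nonlocal counterpart; see \cite{LS} for a recent development of his commutator method.

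The earlier work closest to Theorem \ref{thm:ell} is that of Colombo and Tione \cite{CT}. They disproved the Iwaniec--Sbordone conjecture by constructing, for every $p\neq2$, continuous solutions of the local equation in the plane with infinite energy. Their construction relies on concentration of the gradient. Ours relies on oscillation of the values, works already for $N=1$, and is specific to the nonlocal equation. We know of no earlier example of a bounded discontinuous distributional solution of the fractional $p$-Laplace equation.

Several ideas are borrowed. Trees of elementary splittings come from convex integration \cite{MS,CT}, and the Young measure relaxation of double integrals comes from \cite{Ped}. Proposition \ref{prop:stab} uses evolutionary variational inequalities as in \cite{LT}. The proof of Theorem \ref{thm:weyl} follows the perturbative philosophy of \cite{IS,Sc}, with $2-p$ as the small parameter.

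\medskip
\textbf{Plan of the paper:} Section \ref{sec:prel} contains the definitions and the quoted results. Section \ref{sec:tree} constructs the family of balanced measures. Section \ref{sec:rel} solves a relaxed equation and proves its stability under splitting. Section \ref{sec:decay} gives the decay estimate for $p$ near $2$. The three theorems are proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prel}

Throughout, $1<p<2$ and $sp<1$. We write $\|\cdot\|_q$ for the norm of $L^q$ and
$$
m=p-1,\qquad J(\xi)=|\xi|^{p-2}\xi,\qquad d\mu=\frac{dx\,dy}{|x-y|^{N+sp}},
$$
$$
Dw=w(x)-w(y),\qquad [w]^p=\iint|Dw|^p\,d\mu .
$$
Note that $|J(a)-J(b)|\le2|a-b|^m$. A \emph{box} is a product of $N$ bounded half-open intervals.

The condition $sp<1$ has two consequences. First, for $\phi\in C_c^\infty(\R^N)$,
\begin{equation}\label{absconv}
\int_{\R^N}\frac{|\phi(x)-\phi(y)|}{|x-y|^{N+sp}}\,dy\le \frac{C(\phi)}{(1+|x|)^{N+sp}} .
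\end{equation}
Second, $\mu(E\times(\R^N\setminus E))<\infty$ if $E$ is a finite union of boxes. We also use the following inequality \cite[Lemma 6.1]{DPV}, valid for every $x$ and every set $E$ of positive finite measure:
\begin{equation}\label{rearr}
\int_{\R^N\setminus E}\frac{dy}{|x-y|^{N+sp}}\ge c\,|E|^{-sp/N}.
\end{equation}

The tail space $L^{p-1}_{sp}(\R^N)$ consists of the functions with $\int|u|^{m}(1+|x|)^{-N-sp}dx<\infty$. By \eqref{absconv}, all integrals in the next definition converge absolutely.

\begin{definition}
A function $u\in L^{p-1}_{sp}(\R^N)$ is a \emph{distributional solution} of $(-\Delta_p)^su=f$ in $\Omega$ if
$$
\iint J(Du)\,D\phi\,d\mu=\int f\phi\,dx\qquad\text{for all }\phi\in C_c^\infty(\Omega).
$$
It is a \emph{local weak solution} if in addition $u\in W^{s,p}_{\loc}(\Omega)$. A function $u\in L^\infty(\R^N\times(0,T))$ is a \emph{distributional solution} of \eqref{par} in $\Omega\times(0,T)$ if
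$$
-\int_0^T\!\!\int u\,\partial_t\phi\,dx\,dt+\int_0^T\!\!\iint J(Du)\,D\phi\,d\mu\,dt=0\qquad\text{for all }\phi\in C_c^\infty(\Omega\times(0,T)).
$$
\end{definition}

\textbf{Function spaces:} Functions on $\Omega$ are extended by zero. We set
$$
W^{s,p}_0(\Omega)=\{w\in L^p(\Omega):[w]<\infty\},\qquad V=\{w\in L^2(\Omega):[w]<\infty\},
$$
with $\|w\|_V=\|w\|_2+[w]$, and
$$
\mathcal W=\{w\in L^p(0,T;V):\ w'\in L^{p'}(0,T;V^*)\}.
$$
The space $\mathcal W$ embeds in $C([0,T];L^2(\Omega))$, and $C^1([0,T];V)$ is dense in it \cite[Chapter 7]{Ro}. By density, for $w\in\mathcal W$ and a positive affine function $k(t)$,
\begin{equation}\label{chain}
\frac12\frac{d}{dt}\|(w-k)_+\|_2^2=\langle w',(w-k)_+\rangle-k'\int(w-k)_+\,dx .
\end{equation}

We need three known results. The first is the existence theorem for monotone operators; see \cite{Lions}, or \cite[Theorem 4.2.4]{LR} with zero noise.

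\begin{theorem}\label{thm:mono}
Let $A(t):V\to V^*$ be monotone, hemicontinuous and weakly measurable in $t$, with
$$
\|A(t)w\|_{V^*}\le C(1+\|w\|_V^{p-1}),\qquad \langle A(t)w,w\rangle\ge c\|w\|_V^p-C(1+\|w\|_2^2).
$$
For $g\in L^\infty(0,T;L^2(\Omega))$ and $u_0\in L^2(\Omega)$ there is a unique $w\in\mathcal W$ with $w'+A(t)w=g$ and $w(0)=u_0$.
\end{theorem}

The \emph{energy solution} in Theorem \ref{thm:par} is the one obtained with $A=(-\Delta_p)^s$ and $g=0$.

For $0<\alpha<1$ let
$$
\Lap\phi(x)=2\int_{\R^N}\frac{\phi(x)-\phi(y)}{|x-y|^{N+\alpha}}\,dy,
$$
a multiple of $(-\Delta)^{\alpha/2}$. The second result is the fractional Leibniz rule of Kenig, Ponce and Vega \cite{KPV}, in the form of \cite[Theorem 1.2]{Li}: for Schwartz functions $\phi$ and $F$,
\begin{equation}\label{leib}
\|\Lap(\phi F)-\phi\Lap F-F\Lap\phi\|_{4/3}\le C(N,\alpha)\|\Lap\phi\|_2\|F\|_4 .
\end{equation}

The third is the linear interior estimate. If $h\in L^2(\R^N)$ and $\Lap h=g$ in $\mathcal D'(B_{1/2})$, then for $0<\beta<\alpha$
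\begin{equation}\label{lin}
\|h\|_{C^\beta(B_{1/4})}\le C(N,\alpha,\beta)\big(\|h\|_2+\|g\|_{L^\infty(B_{1/2})}\big).
\end{equation}
It follows by subtracting the Riesz potential of $g\mathbf 1_{B_{1/2}}$ and applying Weyl's lemma for the fractional Laplacian; see \cite{BB,FR}.

\section{A self-similar tree of balanced measures}\label{sec:tree}

Let $\mathcal P$ be the set of compactly supported probability measures on $\R$. Write $\tau_t\nu$ for the translate of $\nu$ by $t$, and define
$$
\Bal(\nu,\nu')=\iint J(a-b)\,d\nu(a)\,d\nu'(b).
$$
This form is bilinear and antisymmetric. The measures $\nu,\nu'$ are \emph{balanced} if $\Bal(\nu,\nu')=0$. The property is preserved if the same affine map is applied to both.

The function $t\mapsto\Bal(\tau_t\nu,\nu')$ is continuous, strictly increasing and onto $\R$. Its unique zero depends continuously on $(\nu,\nu')$ under weak convergence with uniformly bounded supports.

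A \emph{splitting} is an identity
$$
\nu=\lambda\nu'+(1-\lambda)\nu'',\qquad 0<\lambda<1,\qquad \Bal(\nu',\nu'')=0 .
$$
The three measures are then pairwise balanced. Repeated splitting produces a binary \emph{splitting tree}. The weight of a vertex is the product of the coefficients along the path from the root.

If $\nu\in\mathcal P$ has an atom of mass $\beta$ and $\xi\ge0$, then
\begin{equation}\label{atom}
\Bal(\tau_\xi\nu,\nu)=\frac12\iint\big(J(\xi+a-b)+J(\xi-a+b)\big)\,d\nu(a)\,d\nu(b)\ge\beta^2\xi^m ,
\end{equation}
because the integrand is nonnegative and equals $2\xi^m$ on the diagonal. For small $m$, a tiny translation therefore changes $\Bal$ by a definite amount.

Set $I_0=[-0.01,0.01]$ and $I_1=[0.99,1.01]$, and let
$$
\mathcal C=\{\omega\in\mathcal P:\ \operatorname{supp}\omega\subset[-4,4],\ \ \omega(I_0)\ge0.59,\ \ \omega(I_1)\ge0.39\}.
$$

\begin{proposition}\label{prop:tree}
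There is an absolute constant $p_0\in(1,2)$ such that for $1<p<p_0$ some $\omega\in\mathcal C$ is the root of a finite splitting tree with the following property. Every leaf is a Dirac mass or an affine image of $\omega$, and the leaves of the second kind have total weight at most $0.02$.
\end{proposition}

\begin{proof}
Let $n=36000$. A simple random walk on $\{0,\dots,n\}$, started at $2n/5$ and stopped at the endpoints, is absorbed at $0$ with probability $3/5$ and at $n$ with probability $2/5$. Fix $K$ such that by time $K$ these probabilities are at least $0.59$ and $0.39$. Choose $p_0$ so that for $1<p<p_0$
\begin{equation}\label{smallm}
2000^m<\tfrac{13}{12}\qquad\text{and}\qquad 3^K\rho\le0.01,\quad\text{where }\rho=2^{-1/m}.
\end{equation}
The first condition gives $0.52\cdot0.01^m>0.48\cdot20^m$. Hence, for a random variable $Z$,
\begin{equation}\label{sign}
|Z|\le20\ \text{ and }\ \Prob(Z\ge0.01)\ge0.52\quad\Longrightarrow\quad \E J(Z)>0 .
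\end{equation}
We construct a map $\Phi:\mathcal C\to\mathcal C$ and take a fixed point. Let $\omega\in\mathcal C$.

\smallskip
\textbf{Step 1: A balanced chain between two different Dirac masses.}
Let $z$ be the number with $\Bal(\delta_z,\omega)=0$. If $X$ has law $\omega$, then \eqref{sign} applies to $0.02-X$ and to $0.02+X$. Thus $|z|<0.02$.

Let $Y,Y'$ be independent with law $\frac56\omega+\frac16\delta_z$. This law gives mass at least $0.658$ to $[-0.02,0.02]$ and at least $0.325$ to $I_1$. Therefore
\begin{align*}
\Prob(Y+Y'\le1.03)&\ge0.658^2+2\cdot0.658\cdot0.325>0.52,\\
\Prob(Y+Y'\ge0.97)&\ge2\cdot0.658\cdot0.325+0.325^2>0.52 .
\end{align*}
By \eqref{sign}, the number $d$ with $\E J(d-Y-Y')=0$ lies in $(0.96,1.04)$. Put $L=d-2z\in(0.92,1.08)$. Let $\pi_0$ and $\pi_1$ be the laws of
$$
\frac{Y-z}{2L}\qquad\text{and}\qquad\frac12-\frac{Y'-z}{2L}.
$$
The second variable minus the first equals $(d-Y-Y')/(2L)$, so $\pi_0$ and $\pi_1$ are balanced. Moreover, $\pi_0$ is balanced with $\delta_0$ and $\pi_1$ with $\delta_{1/2}$. Consecutive members of the list
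\begin{equation}\label{polygon}
\delta_0,\quad\pi_0,\quad\pi_1,\quad\delta_{1/2},\quad\tau_{1/2}\pi_0,\quad\tau_{1/2}\pi_1,\quad\delta_1
\end{equation}
are therefore balanced. Each of them gives mass at least $1/6$ to $\{0,\frac12,1\}$. Since $4.02/1.84<2.2$, each is supported in $[-2.2,3.2]$.

\smallskip
\textbf{Step 2: Averaging along the chain.}
Divide each of the six segments between consecutive measures of \eqref{polygon} into $6000$ equal parts. This gives measures $\sigma^0_0=\delta_0,\sigma^0_1,\dots,\sigma^0_n=\delta_1$, and consecutive ones differ by at most $1/3000$ in the total variation norm. Define
$$
\sigma^{j+1}_0=\delta_0,\qquad\sigma^{j+1}_n=\delta_1,\qquad\sigma_i^{j+1}=\tfrac12\big(\sigma^j_{i-1}+\sigma^j_{i+1}\big)\quad(0<i<n).
$$
Each difference $\sigma^{j+1}_{i+1}-\sigma^{j+1}_i$ is an average of two such differences at time $j$, so the bound $1/3000$ persists. Every $\sigma^j_i$ is supported in $[-2.2,3.2]$ and has an atom of mass at least $1/18$. The choice of $K$ gives
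\begin{equation}\label{ruin}
\sigma^K_{2n/5}\ge0.59\,\delta_0+0.39\,\delta_1 .
\end{equation}
We have $|J|\le2$ on $[-20,20]$ and $\rho^m=1/2$. So \eqref{atom} gives
$$
\Bal(\tau_\rho\sigma^j_{i+1},\sigma^j_{i-1})\ge\Bal(\tau_\rho\sigma^j_{i-1},\sigma^j_{i-1})-\frac{2}{1500}\ge\frac1{648}-\frac1{750}>0 .
$$
The same argument applies to $-\rho$, and we obtain
\begin{equation}\label{bracket}
\Bal(\tau_{-\rho}\sigma^j_{i+1},\sigma^j_{i-1})<0<\Bal(\tau_\rho\sigma^j_{i+1},\sigma^j_{i-1}).
\end{equation}

\smallskip
\textbf{Step 3: Making every average a splitting.}
Put $\nu^0_i=\sigma^0_i$, $\nu_0^j=\delta_0$ and $\nu^j_n=\delta_1$. For $0<i<n$ define
\begin{equation}\label{flow}
\nu^{j+1}_i=\tfrac12\big(\nu^j_{i-1}+\tau_t\nu^j_{i+1}\big),\qquad\text{where }t=t_i^j\text{ solves }\Bal(\tau_t\nu^j_{i+1},\nu^j_{i-1})=0 .
\end{equation}
We claim that $\nu^j_i$ and $\sigma^j_i$ can be coupled so that the two samples are surely within distance $d_j=\frac12(3^j-1)\rho$. Suppose this holds at time $j$. Since $J$ is increasing,
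$$
\Bal(\tau_{t-2d_j}\sigma^j_{i+1},\sigma^j_{i-1})\le\Bal(\tau_t\nu^j_{i+1},\nu^j_{i-1})\le\Bal(\tau_{t+2d_j}\sigma^j_{i+1},\sigma^j_{i-1})\qquad\text{for all }t .
$$
By \eqref{bracket}, $|t^j_i|\le2d_j+\rho$. The claim follows at time $j+1$, because $3d_j+\rho=d_{j+1}$.

Set $\Phi(\omega)=\nu^K_{2n/5}$. By \eqref{smallm} we have $d_K\le0.01$, and then \eqref{ruin} shows that $\Phi(\omega)\in\mathcal C$.

\smallskip
\textbf{Step 4: The fixed point.}
The set $\mathcal C$ is nonempty, convex and compact for weak convergence. The map $\Phi$ is continuous, since $z$, $d$ and the finitely many $t_i^j$ depend continuously on $\omega$. By the Schauder--Tychonoff theorem there is $\omega\in\mathcal C$ with $\omega=\Phi(\omega)$.

Unfolding \eqref{flow} gives a finite splitting tree with root $\omega$, whose branches are the paths of the stopped random walk. The absorbed paths have total weight at least $0.98$ and end in Dirac masses. The other paths end in translates of some $\sigma^0_i$. Such a measure either is a member of \eqref{polygon} or splits into two consecutive members. Finally, each of $\pi_0$ and $\pi_1$ splits into a Dirac mass and an affine image of $\omega$.
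\end{proof}

\begin{corollary}\label{cor:types}
Let $1<p<p_0$. There is a countable connected graph whose vertices, called \emph{types}, carry measures in $\mathcal P$ and have the following properties.
\begin{enumerate}
\item[(i)] Every type has an atom. All types are supported in one interval of length $8$ contained in $[-5,5]$.
\item[(ii)] Adjacent types are balanced.
\item[(iii)] Each type is either \emph{terminal}, and then a Dirac mass, or has a prescribed splitting $\nu=\lambda\nu'+(1-\lambda)\nu''$ into two types. Put $q_\ell(\nu)=0$ for terminal $\nu$, and otherwise
$$
q_0(\nu)=1,\qquad q_{\ell}(\nu)=\lambda q_{\ell-1}(\nu')+(1-\lambda)q_{\ell-1}(\nu'').
$$
Then $q_\ell(\nu)\to0$ as $\ell\to\infty$, for every type $\nu$.
\item[(iv)] There are terminal types $\delta_0$, $\delta_a$, $\delta_b$ with $b-a\ge0.98$.
\end{enumerate}
\end{corollary}

\begin{proof}
To each leaf in Proposition \ref{prop:tree} that is an affine image of $\omega$, attach the corresponding affine image of the tree, and repeat indefinitely. Call the remaining Dirac leaves terminal.

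From any vertex, a bounded number of splittings leads to leaves or to copies of the root. From a copy of the root, a bounded number of splittings leads to leaves of total relative weight at least $0.98$. This proves (iii), and it shows that every vertex has an atom. All vertices are supported in $\operatorname{supp}\omega$. Since $\omega(I_0)$ and $\omega(I_1)$ exceed $0.02$, there are Dirac leaves in both $I_0$ and $I_1$.

Finally, translate all measures by $-z$, with $z$ as in Step 1. The root is then balanced with $\delta_0$, and we join one additional terminal vertex $\delta_0$ to it.
\end{proof}

We use the same symbol for a type and for the measure it carries. From now on, the type $\delta_0$ is the additional vertex.

\section{The relaxed equation}\label{sec:rel}

In this section $1<p<p_0$.

\begin{definition}\label{def:conf}
A \emph{configuration} is a map $x\mapsto\nu_x$ from $\R^N$ to a finite set of types such that:
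\begin{enumerate}
\item[(a)] for each type other than $\delta_0$, the corresponding level set is a finite union of boxes with closures in $\Omega$;
\item[(b)] for some $r>0$, the types $\nu_x$ and $\nu_y$ are balanced whenever $|x-y|<r$.
\end{enumerate}
We write $\bar\nu(x)=\int a\,d\nu_x(a)$.
\end{definition}

Let $Q$ be a box whose closure lies in $\Omega$ and in the interior of a level set of a configuration $\nu$. Let $\sigma$ be the type of that level set. An \emph{elementary sequence} for $\nu$ is a sequence $\nu^j$ obtained by modifying $\nu$ in $Q$ in one of two ways.
\begin{itemize}
\item \emph{Lamination.} Suppose $\sigma$ is not terminal, with splitting $\lambda\sigma'+(1-\lambda)\sigma''$. Cut $Q$ into $j$ equal parallel slabs. Cut each slab into two parallel slabs in the ratio $\lambda:(1-\lambda)$, and assign to them the types $\sigma'$ and $\sigma''$.
\item \emph{Insertion.} Choose a type $\sigma'$ adjacent to $\sigma$. Assign it to a box $Q_j\subset Q$, where $|Q_j|\to0$.
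\end{itemize}
The types occurring near $Q$ are pairwise balanced. Hence the $\nu^j$ are configurations, and $r$ can be chosen independent of $j$. They all equal $\delta_0$ outside a fixed bounded set $S$. Moreover, for a fixed finite list of types $\sigma_k$,
\begin{equation}\label{weak}
\nu^j_x=\sum_k\chi^j_k(x)\sigma_k,\qquad \chi_k^j\overset{*}{\rightharpoonup}\chi_k\ \text{ in }L^\infty(\R^N),\qquad \nu_x=\sum_k\chi_k(x)\sigma_k .
\end{equation}

For a configuration $\nu$ and an amplitude $\theta\in[0,1]$, define
$$
\Psi_{xy}(\xi)=\iint J\big(\xi+\theta(a-b)\big)\,d\nu_x(a)\,d\nu_y(b),\qquad F_{xy}(\xi)=\int_0^\xi\Psi_{xy}(\xi')\,d\xi',
$$
$$
\En^\theta_\nu(w)=\iint F_{xy}(Dw)\,d\mu,\qquad\langle A^\theta_\nu w,\phi\rangle=\iint\Psi_{xy}(Dw)\,D\phi\,d\mu .
$$
Each $F_{xy}$ is strictly convex. Let $\Gamma$ be the set of pairs with $|x-y|\ge r$ and at least one point in $S$, so that $\mu(\Gamma)<\infty$. We have $\Psi_{xy}(0)=\theta^m\Bal(\nu_x,\nu_y)$ and $|a-b|\le8$. Therefore
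\begin{equation}\label{psi}
|\Psi_{xy}(0)|\le8\cdot\mathbf 1_\Gamma(x,y),\qquad\psi(|\xi|)\le\sgn(\xi)\big(\Psi_{xy}(\xi)-\Psi_{xy}(0)\big)\le2|\xi|^m,
\end{equation}
where $\psi(\xi)=m\xi(8+\xi)^{m-1}$ increases to infinity. In particular, $0\le F_{xy}(\xi)\le2|\xi|^p$ outside $\Gamma$. So $\En^\theta_\nu(w)\in(-\infty,\infty]$ is also defined for every bounded measurable $w$.

\begin{lemma}\label{lem:coerc}
There are $c_\nu,C_\nu>0$, independent of $\theta$, such that
$$
c_\nu[w]^p-C_\nu\le\En_\nu^\theta(w)\le C_\nu(1+[w]^p).
$$
If $[w]$ and $[\phi]$ are finite, then also
$$
\langle A_\nu^\theta w,w\rangle\ge c_\nu[w]^p-C_\nu,\qquad|\langle A^\theta_\nu w,\phi\rangle|\le C_\nu(1+[w]^{p-1})[\phi].
$$
\end{lemma}

\begin{proof}
The upper bounds follow from \eqref{psi} and H\"older's inequality. If $x$ and $y$ have the same type, that type has an atom, and \eqref{atom} gives $\xi\Psi_{xy}(\xi)\ge c_\nu|\xi|^p$. The pairs with different types form a set of finite $\mu$-measure, because $sp<1$. On this set \eqref{psi} gives $\xi\Psi_{xy}(\xi)\ge c|\xi|^p-C$. The same two bounds hold for $F_{xy}(\xi)$.
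\end{proof}

The constant $c_\nu$ need not be uniform along an elementary sequence. The next two lemmas give the uniform information we need.

\begin{lemma}\label{lem:trunc}
Let $[w]<\infty$ and $0\le l<k$. Suppose $(w-k)_+\in L^1$ and $0<|\{w>l\}|<\infty$. Then
$$
\langle A^\theta_\nu w,(w-k)_+\rangle\ge\Big(c\,\psi(k-l)\,|\{w>l\}|^{-sp/N}-Cr^{-sp}\Big)\int(w-k)_+\,dx,
$$
where $c$ and $C$ depend only on $N$ and $sp$. The analogous inequality holds for truncations from below.
\end{lemma}

\begin{proof}
Put $\phi=(w-k)_+$. The quantity $(\Psi_{xy}(Dw)-\Psi_{xy}(0))D\phi$ is nonnegative for all pairs. It is at least $\psi(k-l)\phi(x)$ when $w(y)\le l$. Integrating and using \eqref{rearr} gives the first term. By \eqref{psi},
$$
\iint|\Psi_{xy}(0)D\phi|\,d\mu\le8\iint_{|x-y|\ge r}(\phi(x)+\phi(y))\,d\mu\le Cr^{-sp}\int\phi\,dx .\qedhere
$$
\end{proof}

\begin{lemma}\label{lem:gamma}
Let $\nu^j$ be an elementary sequence for $\nu$, and let $R>0$. The following statements hold with constants independent of $j$ and $\theta$.
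\begin{enumerate}
\item[(i)] If $|w|\le R$, then $\En^\theta_{\nu^j}(w)\ge c_R\iint|Dw|^2d\mu-C_R$.
\item[(ii)] If $[\zeta]<\infty$, then $|\En^\theta_{\nu^j}(\zeta)|\le C(1+[\zeta]^p)$ and $\En^\theta_{\nu^j}(\zeta)\to\En^\theta_\nu(\zeta)$.
\item[(iii)] If $|w_j|\le R$ and $w_j\to w$ a.e., then $\En^\theta_\nu(w)\le\liminf_j\En^\theta_{\nu^j}(w_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) and the bound in (ii) follow from \eqref{psi}. For the rest, take $0<\eta<r$ and divide the pairs $(x,y)$ into three sets:
\begin{itemize}
\item $G_0$, where neither point is in $S$;
\item $G_1$, where some point is in $S$ and $|x-y|\ge\eta$;
\item $G_2$, where some point is in $S$ and $|x-y|<\eta$.
\end{itemize}
On $G_0$ the integrand is $|\xi|^p/p$ for all $j$. On $G_2$ it lies between $0$ and $2|\xi|^p$, for $\nu$ and for all $\nu^j$.

On $G_1$, which has finite $\mu$-measure, the integrand has the form
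$$
\sum_{k,l}\chi^j_k(x)\chi^j_l(y)F_{kl}(\xi)
$$
with fixed continuous functions $F_{kl}$. By \eqref{weak}, $\chi^j_k(x)\chi^j_l(y)\overset{*}{\rightharpoonup}\chi_k(x)\chi_l(y)$ in $L^\infty(\R^{2N})$. Now $F_{kl}(D\zeta)\in L^1(G_1,\mu)$, and $F_{kl}(Dw_j)\to F_{kl}(Dw)$ in $L^1(G_1,\mu)$ by bounded convergence. So the integrals over $G_1$ converge to the corresponding integrals for $\nu$, in both (ii) and (iii).

In (ii), the integral over $G_2$ tends to zero as $\eta\to0$, uniformly in $j$. In (iii), discard $G_2$, use Fatou's lemma on $G_0$, and let $\eta\to0$ by monotone convergence.
\end{proof}

\textbf{Correctors:} We associate a function $w$, its \emph{corrector}, with each configuration $\nu$.

In the setting of Theorem \ref{thm:ell} we take $\theta=1$. The corrector is the unique minimizer of $\En^1_\nu(w)-\int fw$ in $W_0^{s,p}(\Omega)$, and it solves
\begin{equation}\label{rell}
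A^1_\nu w=f .
\end{equation}
In the setting of Theorem \ref{thm:par} we take $\theta(t)=\min\{t/t_0,1\}$. The corrector is the unique $w\in\mathcal W$ with
\begin{equation}\label{rpar}
w'+\theta'\bar\nu+A^{\theta(t)}_\nu w=0,\qquad w(0)=u_0 .
\end{equation}
Existence follows from Lemma \ref{lem:coerc}, by the direct method in the first case and by Theorem \ref{thm:mono} in the second. Equations \eqref{rell} and \eqref{rpar} are the original equations averaged over values $w+\theta a$, with $a$ distributed according to $\nu_x$.

The corrector of the constant configuration $\delta_0$ is $v$. We write $\|w\|_*$ for $\|w\|_2$ in the stationary case and for $\sup_t\|w(t)\|_2$ in the parabolic case.

\begin{proposition}\label{prop:stab}
Let $\nu^j$ be an elementary sequence for $\nu$, with correctors $w_j$ and $w$. Then $w$ is bounded, and
$$
\|w_j-w\|_*\to0,\qquad\limsup_{j\to\infty}\|w_j\|_\infty\le\|w\|_\infty .
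$$
\end{proposition}

\begin{proof}
We abbreviate $\En_j=\En^\theta_{\nu^j}$, $\En=\En^\theta_\nu$ and $A=A^\theta_\nu$.

\smallskip
\textbf{Step 1: A rough uniform bound.}
In the stationary case, test \eqref{rell} with $(w_j-k)_+$ and use Lemma \ref{lem:trunc} with $l=0$. This gives $w_j\le k$ as soon as
$$
c\,\psi(k)|\Omega|^{-sp/N}>Cr^{-sp}+\|f\|_\infty .
$$
In the parabolic case, use \eqref{chain} with $k(t)=1+\|u_0\|_\infty+(Cr^{-sp}+5/t_0)t$. Lemma \ref{lem:trunc}, with its first term dropped, shows that $\|(w_j-k)_+\|_2$ is nonincreasing and hence zero. Lower bounds are obtained in the same way, and the argument applies to $w$ too. Thus $|w|,|w_j|\le R$ with $R$ independent of $j$.

\smallskip
\textbf{Step 2: Convergence in the stationary case.}
By minimality and Lemma \ref{lem:gamma}(ii),
$$
\En_j(w_j)-\int fw_j\le\En_j(w)-\int fw\ \longrightarrow\ \En(w)-\int fw .
$$
By Lemma \ref{lem:gamma}(i), the sequence $w_j$ is bounded in $W^{sp/2,2}(\R^N)$. Every subsequence therefore has a further subsequence converging a.e.\ and in $L^2$ to some $w_*$. By Lemmas \ref{lem:gamma}(iii) and \ref{lem:coerc}, $w_*$ belongs to $W^{s,p}_0(\Omega)$ and is a minimizer. Hence $w_*=w$.

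\smallskip
\textbf{Step 3: Convergence in the parabolic case.}
Let $\zeta\in C^1([0,T];V)$. Test \eqref{rpar} with $w_j-\zeta$ and use convexity. For every $\tau\in[0,T]$ we obtain
\begin{equation}\label{evi}
\tfrac12\|(w_j-\zeta)(\tau)\|_2^2\le\tfrac12\|u_0-\zeta(0)\|_2^2+\int_0^\tau\Big(\En_j(\zeta)-\En_j(w_j)+\langle\zeta'+\theta'\bar\nu^j,\zeta-w_j\rangle\Big)dt .
\end{equation}
The choice $\zeta=0$ bounds $\|w_j\|_*$ and $\int_0^T\En_j(w_j)\,dt$. By Lemma \ref{lem:gamma}(i), $w_j$ is bounded in $L^2(0,T;W^{sp/2,2}(\R^N))$. By Step 1 and \eqref{absconv},
$$
|\langle w_j',\phi\rangle|\le C(B)\|\phi\|_{C^1}\qquad\text{for }\phi\in C_c^\infty(B),\ B\Subset\Omega .
$$
By the Aubin--Lions lemma, every subsequence has a further subsequence that converges a.e., and weakly in $L^2(\R^N\times(0,T))$, to some $w_*$. Lemma \ref{lem:gamma}(iii), Fatou's lemma and Lemma \ref{lem:coerc} give $w_*\in L^p(0,T;V)$.

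Let $\tau_j$ be any times along this subsequence; we may assume $\tau_j\to\tau$. The functions $\bar\nu^j$ are bounded, vanish outside $S$ and converge weakly to $\bar\nu$, while $w_j\to w_*$ strongly on $S\times(0,T)$. Using also Lemma \ref{lem:gamma}, we pass to the limit in \eqref{evi}:
$$
\limsup_j\tfrac12\|(w_j-\zeta)(\tau_j)\|_2^2\le\tfrac12\|u_0-\zeta(0)\|_2^2+\int_0^\tau\Big(\En(\zeta)-\En(w_*)+\langle\zeta'+\theta'\bar\nu,\zeta-w_*\rangle\Big)dt .
$$
Now let $\zeta\to w$ in $\mathcal W$, hence also in $\|\cdot\|_*$. By \eqref{rpar}, the right-hand side tends to
$$
\int_0^\tau\big(\En(w)+\langle Aw,w_*-w\rangle-\En(w_*)\big)\,dt,
$$
which is nonpositive by convexity. So $\|(w_j-w)(\tau_j)\|_2\to0$. As the subsequence and the times were arbitrary, $\|w_j-w\|_*\to0$.

\smallskip
\textbf{Step 4: The sharp bound.}
Fix $\eta>0$, and put $l=\|w\|_\infty+\eta$ and $k=l+\eta$. Then
$$
|\{w_j>l\}|\le\eta^{-2}\|w_j-w\|_*^2\to0,
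$$
uniformly in time in the parabolic case. Since $r$ is fixed, the factor in parentheses in Lemma \ref{lem:trunc} tends to infinity. For large $j$ it exceeds $\|f\|_\infty$ in the stationary case and $5/t_0$ in the parabolic case. Testing with $(w_j-k)_+$ as in Step 1 gives $w_j\le k$; in the parabolic case we use that $u_0=w(0)\le k$. In the same way $w_j\ge-k$.
\end{proof}

\section{Excess decay for $p$ close to $2$}\label{sec:decay}

In this section $\alpha=sp\in(0,1)$ is fixed and $7/4\le p<2$. Constants depend only on $N$ and $\alpha$. The key point is that $(-\Delta_p)^su$ differs from $\Lap(J(u))$ by a commutator with a small coefficient.

\begin{lemma}\label{lem:comm}
If $J(u)\in L^2(\R^N)$ and $\phi\in C_c^\infty(\R^N)$, then
$$
\Big|\iint J(Du)\,D\phi\,d\mu-\int J(u)\,\Lap\phi\,dx\Big|\le C(2-p)\,\|J(u)\|_2\,\|\Lap\phi\|_2 .
$$
\end{lemma}

\begin{proof}
For Schwartz functions $F$ and $G$,
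$$
\iint F(x)G(y)\,D\phi\,d\mu=-\frac12\int G\,\big(\Lap(\phi F)-\phi\Lap F\big)\,dy .
$$
By \eqref{leib} and H\"older's inequality,
\begin{equation}\label{bil}
\Big|\iint F(x)G(y)\,D\phi\,d\mu\Big|\le C\|\Lap\phi\|_2\|F\|_4\|G\|_4 .
\end{equation}
By \eqref{absconv} and density, this holds for all $F,G\in L^4$.

The estimate extends to functions with values in a separable Hilbert space $\mathcal H$, with the product replaced by the inner product. Indeed, for finitely many components and independent random signs $\epsilon_i$,
$$
\sum_iF_i(x)G_i(y)=\E\Big[\sum_i\epsilon_iF_i(x)\sum_i\epsilon_iG_i(y)\Big],\qquad\E\Big\|\sum_i\epsilon_iF_i\Big\|_4^4\le3\,\big\||F|\big\|_4^4 .
$$
The general case follows by dominated convergence.

We now use the classical formula
$$
J(\xi)=\gamma\int_0^\infty\sin(\lambda\xi)\,\frac{d\lambda}{\lambda^{p}},\qquad\gamma=\frac{m}{\Gamma(1-m)\sin(\pi m/2)}\le C(2-p),
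$$
where $\Gamma$ is Euler's function. Let $\mathcal H=L^2((0,\infty),\lambda^{-p}d\lambda)$. Define $\mathsf S(a),\mathsf C(a)\in\mathcal H$ as the functions $\lambda\mapsto\sin\lambda a$ and $\lambda\mapsto1-\cos\lambda a$. Then $|\mathsf S(a)|_{\mathcal H}^2+|\mathsf C(a)|_{\mathcal H}^2\le C|a|^m$. The addition formula for the sine gives
$$
J(a-b)=J(a)-J(b)+\gamma\Big(\big(\mathsf C(a),\mathsf S(b)\big)_{\mathcal H}-\big(\mathsf S(a),\mathsf C(b)\big)_{\mathcal H}\Big).
$$
Insert $a=u(x)$ and $b=u(y)$, multiply by $D\phi$ and integrate. Apply \eqref{bil} to $\mathsf C(u)$ and $\mathsf S(u)$, whose $L^4$ norms are at most $C\|J(u)\|_2^{1/2}$.
\end{proof}

For $k\in\R$ and $\varrho>0$ define the excess
$$
E(k,\varrho)=\Big(\varrho^{-N}\!\int_{B_\varrho}|u-k|^{2m}dx\Big)^{1/2}+\varrho^\alpha\!\int_{\R^N\setminus B_\varrho}\frac{|u(y)-k|^m}{|y|^{N+\alpha}}\,dy+\varrho^\alpha\|f\|_{L^\infty(B_\varrho)} .
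$$

\begin{proposition}\label{prop:decay}
There are $\kappa\in(0,1/4)$ and $p_1\in(7/4,2)$, depending only on $N$ and $\alpha$, with the following property. Let $p_1<p<2$, and let $u$ be a distributional solution of $(-\Delta_p)^su=f$ in $B_1$ with $E(0,1)\le1$. Then $E(k,\kappa)\le\kappa^{\alpha/2}$ for some $k\in\R$.
\end{proposition}

\begin{proof}
The function $\tilde u=u\mathbf 1_{B_1}$ is a distributional solution in $B_{1/2}$ with right-hand side
$$
\tilde f(x)=f(x)+2\int_{\R^N\setminus B_1}\frac{J(u(x))-J(u(x)-u(y))}{|x-y|^{N+\alpha}}\,dy .
$$
The numerator is bounded by $2|u(y)|^m$, so $|\tilde f|\le C$ in $B_{1/2}$. Also $\|J(\tilde u)\|_2\le1$.

By Lemma \ref{lem:comm} and the Hahn--Banach theorem, there is $e\in L^2(\R^N)$ with $\|e\|_2\le C(2-p)$ such that
$$
\iint J(D\tilde u)\,D\phi\,d\mu=\int\big(J(\tilde u)-e\big)\Lap\phi\,dx\qquad\text{for all }\phi\in C_c^\infty(\R^N).
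$$
Thus $h=J(\tilde u)-e$ solves $\Lap h=\tilde f$ in $B_{1/2}$. By \eqref{lin}, $\|h\|_{C^{7\alpha/8}(B_{1/4})}\le C$.

Choose $k$ with $J(k)=h(0)$, so that $|k|\le C$. The mean value theorem for $J^{-1}$ gives
$$
|a-k|^m\le C\big(|J(a)-J(k)|^m+|J(a)-J(k)|\big)\qquad\text{for all }a\in\R .
$$
Since $7m/8>5/8$, it follows that in $B_{1/4}$
$$
|u(x)-k|^m\le C|x|^{5\alpha/8}+Cg(x),\qquad g=|e|+|e|^m,\qquad\|g\|_{L^2(B_1)}\le C(2-p)^{3/4}.
$$
Use this bound in $B_\kappa$ and in $B_{1/4}\setminus B_\kappa$. The region outside $B_{1/4}$ and the term with $f$ contribute at most $C\kappa^\alpha$ to $E(k,\kappa)$. We obtain
$$
E(k,\kappa)\le C\kappa^{5\alpha/8}+C\kappa^{-N}(2-p)^{3/4}.
$$
Choose $\kappa$ so that the first term is at most $\frac12\kappa^{\alpha/2}$. Then choose $p_1$ so that the second term is too.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorems \ref{thm:par} and \ref{thm:ell}]
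We treat both theorems together, with $\theta=1$ in the stationary case. Equation \eqref{par} is invariant under $u\mapsto\Lambda^{-1}u(x,\Lambda^{2-p}t)$, and the stationary equation is invariant under $(u,f)\mapsto(\Lambda^{-1}u,\Lambda^{1-p}f)$. So we may assume $M=1/8$. Then $|v|\le1/8$; in the parabolic case this is the maximum principle for energy solutions.

Starting from the constant configuration $\delta_0$, we make infinitely many laminations and insertions. In the $i$-th of them we use Proposition \ref{prop:stab} to choose the index $j$ so large that:
\begin{itemize}
\item the corrector changes by at most $2^{-i-1}\e$ in $\|\cdot\|_*$;
\item its supremum norm increases by at most $2^{-i}/8$.
\end{itemize}
The correctors then converge in $\|\cdot\|_*$ to a function $w$ with
\begin{equation}\label{wfinal}
\|w-v\|_*\le\e/2,\qquad|w|\le1/4 .
\end{equation}

The operations are grouped into stages, each consisting of finitely many of them. Let $B^1,B^2,\dots$ be balls in $\Omega$ such that every ball in $\Omega$ contains one of them. Stage $n$ uses a number $\eta_n>0$, and we begin with $\eta_1=\e^2/200$.

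\smallskip
\textbf{Step 1: Creating two distant values in $B^n$.}
Choose two boxes in $B^n$ with disjoint closures and total measure at most $\eta_n$, each with closure in the interior of a level set. Let $Z_n$ be their union.

The graph of types is connected. Follow a path from the type of the first box to $\delta_a$, making one insertion for each edge, in nested boxes. This produces a box $P_n\subset Z_n$ of type $\delta_a$. In the same way, the second box yields a box $P_n'\subset Z_n$ of type $\delta_b$. Put
$$
\eta_{n+1}=\tfrac14\min\{\eta_n,|P_n|,|P_n'|\}.
$$

\smallskip
\textbf{Step 2: Removing the nonterminal types.}
By Corollary \ref{cor:types}(iii), there is $\ell\ge1$ such that the current configuration satisfies $\int q_\ell(\nu_x)\,dx\le\eta_n/2$. We perform $\ell$ rounds of laminations.

In each round, choose finitely many boxes with disjoint closures, lying in the interiors of the nonterminal level sets and covering all of these sets except a part of measure at most $\eta_n/(2\ell)$. Laminate each box. By the recursion for $q_i$, one round gives
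$$
\int q_{i-1}(\nu^{\rm new}_x)\,dx\le\int q_i(\nu^{\rm old}_x)\,dx+\frac{\eta_n}{2\ell}\qquad(i\ge1).
$$
After $\ell$ rounds, the set of points of nonterminal type has measure at most $\eta_n$. Points of terminal type are not changed in this step.

Let $\nu^{(n)}$ be the configuration at the end of stage $n$, and let $w^{(n)}$ be its corrector.

\smallskip
\textbf{Step 3: Passage to the limit.}
A point of terminal type at the end of stage $n$ keeps that type forever unless it lies in $\bigcup_{k>n}Z_k$. The points that are nonterminal at the end of stage $n$, or lie in this union, form a set of measure at most $2\eta_n$, which tends to zero. Hence for a.e.\ $x$ there is $U(x)\in[-5,5]$ such that $\nu^{(n)}_x=\delta_{U(x)}$ for all large $n$. Moreover, $U=0$ outside $\bigcup_kZ_k$, a subset of $\Omega$ of measure at most $2\eta_1$. Define
$$
u=w+\theta U .
$$

Along a subsequence $w^{(n)}\to w$ a.e. The function $\Psi_{xy}$ associated with $\nu^{(n)}$ then satisfies
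$$
\Psi_{xy}(Dw^{(n)})\to J(Du),\qquad\text{and}\qquad w^{(n)}+\theta\,\bar\nu^{(n)}\to u,
$$
almost everywhere and with uniform bounds. Test \eqref{rell} or \eqref{rpar} with a smooth compactly supported function. By \eqref{absconv} and dominated convergence, $u$ is a distributional solution.

It vanishes outside $\Omega$. In the parabolic case it belongs to $C([0,T];L^2)$, and $u(0)=u_0$ because $\theta(0)=0$. The types are supported in $[-4.02,4.02]$, so \eqref{wfinal} gives
$$
|u|\le5=40M,\qquad\|u-v\|_*\le\e/2+5\sqrt{2\eta_1}=\e .
$$

Finally,
$$
\sum_{k>n}|Z_k|\le\sum_{k>n}\eta_k\le\tfrac13\min\{|P_n|,|P_n'|\}.
$$
So $U=a$ on a subset of $P_n$ of positive measure, and $U=b$ on a subset of $P_n'$ of positive measure. Whenever $\theta=1$, \eqref{wfinal} gives
$$
\osc_{B^n}u\ge(b-a)-\tfrac12\ge0.48>M .
$$
Every ball in $\Omega$ contains some $B^n$, and the proof is complete.
\end{proof}

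\begin{proof}[Proof of Theorem \ref{thm:weyl}]
Take $p_1$ and $\kappa$ from Proposition \ref{prop:decay}. Let $\Omega'\Subset\Omega$, and fix $\varrho_0>0$ smaller than the distance from $\Omega'$ to $\partial\Omega$. Center the excess at a point $x_0\in\Omega'$. Since $2m<2$, we have $E(0,\varrho_0)\le E_0$ with $E_0$ independent of $x_0$.

Suppose $E(k,\varrho)\le\Lambda$ for some $\varrho\le\varrho_0$. The function $\Lambda^{-1/m}(u(x_0+\varrho\,\cdot)-k)$ solves the equation with right-hand side $\varrho^\alpha\Lambda^{-1}f(x_0+\varrho\,\cdot)$, and it satisfies the hypothesis of Proposition \ref{prop:decay}. Hence $E(k',\kappa\varrho)\le\kappa^{\alpha/2}\Lambda$ for some $k'$. By iteration,
$$
\inf_{k\in\R}\ \varrho^{-N}\int_{B_\varrho(x_0)}|u-k|^{2m}\,dx\le C\varrho^{\alpha}\qquad\text{for }0<\varrho\le\varrho_0,\ x_0\in\Omega',
$$
with $C$ independent of $x_0$ and $\varrho$.

As $2m\ge1$, Campanato's theorem shows that $u$ is locally H\"older continuous with exponent $\alpha/(2m)$. This exponent exceeds $s=\alpha/p$, because $2m=2p-2<p$. Therefore $u\in W^{s,p}_{\loc}(\Omega)$.
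\end{proof}

\end{document}
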